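\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Lemma}{Lemma}[subsection]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{secProp}{Proposition}[section]
\newtheorem{secTheorem}[secProp]{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{secDef}[secProp]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\ot}{\otimes}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}
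\title{Dilations of CP-maps Commuting According to a Graph with Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vernik proved that all tuples of CP-maps commuting according to a finite graph $G$ have $*$-endomorphic dilations precisely when $G$ is acyclic. We extend this to a criterion for graphs with cycles. Given a set $F$ of edges, consider the tuples that satisfy a Brehmer-type inequality on each edge of $F$. We show that they all have dilations if and only if no cycle of $G$ has all of its $F$-edges among three consecutive edges. Vernik's theorem is the case $F=\emptyset$. In particular, if $G$ has no 3-cycles, then every tuple has a dilation after it is multiplied by $1/2$. This settles a question of Vernik, and we prove that the constant $1/2$ is optimal. We also find three commuting CP-maps with a weak dilation and no strong one, which answers a question of Shalit and Skeide.
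\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

One contraction on a Hilbert space can be dilated to a unitary, by the theorem of Sz.-Nagy \cite{Nagy}, and two commuting contractions can be dilated to commuting unitaries, by the theorem of And\^o \cite{Ando}. Parrott \cite{Parrott} showed that the pattern stops at three. Op\v{e}la \cite{Opela} placed these three facts in a single statement. Index a tuple by the vertices of a finite graph $G$, and say that it \emph{commutes according to $G$} when adjacent vertices carry commuting maps. Then unitary dilations that respect these relations always exist exactly when $G$ is acyclic.

There is a parallel theory for \emph{CP-maps}, meaning normal, contractive, completely positive maps on a von Neumann algebra. Here one looks for an \emph{E-dilation}, which realizes the maps as compressions of $*$-endomorphisms. A single CP-map has one, by work of Bhat \cite{Bhat96}, Bhat and Skeide \cite{BS}, and Muhly and Solel \cite{MS}. So does a commuting pair, by work of Bhat \cite{Bhat98} and Solel \cite{Solel06}. Counterexamples for three maps are due to Shalit and Solel \cite{ShSo} and to Shalit and Skeide \cite{ShSk}. The counterpart of Op\v{e}la's result is \cite[Theorems 5.1 and 5.4]{Vernik}:

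\begin{Theorem}[Vernik]\label{thm:vernik}
A finite graph $G$ is acyclic if and only if every tuple of CP-maps commuting according to $G$ has an E-dilation commuting according to $G$.
\end{Theorem}

This theorem produces no dilations once $G$ has a cycle. For a 3-cycle there are tuples that remain undilatable however much they are scaled down \cite{ShSo,ShSk}. At the end of \cite[Section 5]{Vernik}, Vernik leaves open whether longer cycles can have the same effect. We are led to ask:

\begin{question*}
If $G$ has cycles, what must be assumed about a tuple in order to dilate it? Is it enough that the maps be small, and if so, how small?
\end{question*}

Our answer involves a condition on two commuting CP-maps $\varphi,\psi$, which we call \emph{regularity} (Definition \ref{def:regular}). It holds if $\norm{\varphi}+\norm{\psi}\le1$, and also if one of the maps is a $*$-endomorphism. Fix a set $F$ of edges of $G$. Our main result, Theorem \ref{thm:main}, states that the following are equivalent:
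\begin{enumerate}
\item No cycle of $G$ has all of its $F$-edges among three consecutive edges.
\item Every tuple of CP-maps that commutes according to $G$, and is regular on each edge of $F$, has an E-dilation commuting according to $G$.
\end{enumerate}
For $F=\emptyset$ this is Theorem \ref{thm:vernik}. When $F$ consists of all the edges, (1) says only that $G$ has no 3-cycles. On such a graph, therefore, a tuple has an E-dilation as soon as
\[
\norm{\varphi_u}+\norm{\varphi_v}\le 1\qquad\text{for every edge }uv.
\]
In particular, the counterexamples that Vernik asked about do not exist: multiplying by $1/2$ always suffices, whatever the size of the graph. Theorem \ref{thm:scale} shows that no larger constant works for all graphs without 3-cycles.

\subsection{Subproduct systems and regular dilations}

Shalit and Solel \cite{ShSo} encode a semigroup of CP-maps by a representation of a subproduct system of $W^*$-correspondences, in such a way that isometric dilations of the representation give E-dilations. Vernik showed that the subproduct system embeds in a product system when $G$ has no 3-cycles, and that representations of product systems have isometric dilations when $G$ is acyclic. We use both his embedding and his dilation theorem.

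Regularity is modelled on the two-variable case of Brehmer's inequalities \cite{Brehmer}, which Solel \cite{Solel08} carried over to product systems indexed by $\bN^k$. The idea of combining such inequalities with And\^o's theorem goes back to Ga\c{s}par and R\'acz \cite{GR}. For contractions $t_v$ commuting according to a graph, the closest positive results that we know are Li's characterization of $*$-regular dilations \cite{Li} and its And\^o-type extension by Li and Suryawanshi \cite{LS}. A $*$-regular dilation requires $\sum_{v\in W}t_vt_v^*\le I$ for every set $W$ of pairwise non-adjacent vertices, so the scale at which it is guaranteed tends to zero as these sets grow. Our hypothesis concerns one edge at a time, which is why our constant does not depend on the graph.

No such constant exists in Op\v{e}la's unitary setting. Araiza, Junge and Palazuelos \cite{AJP} proved that the supremum of $\norm{\sum x_{ij}\ot a_ib_j}$ over contractions with $a_ib_j=b_ja_i$ can exceed the same supremum over unitaries by an arbitrarily large factor, for suitable matrices $x_{ij}$. Thus no fixed rescaling gives unitary dilations on all complete bipartite graphs.

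\subsection{Overview of the paper}

Section \ref{sec:prelim} fixes notation and states the results that we quote. In Section \ref{sec:embed} we define regular pairs and check that Vernik's embedding turns them into operators satisfying Brehmer's inequality.

Section \ref{sec:iso} contains the dilation argument. Removing $F$ splits $G$ into trees, and we dilate one tree at a time. The main point is a lifting lemma, which extends the neighbouring operators to the larger space as direct sums. Regularity survives this step, so it can be repeated, and the limit is isometric.

In Section \ref{sec:cp} we return to CP-maps. We prove the main theorem, with counterexamples on matrix algebras for its converse half, and then study rescaling. One of the counterexamples turns out to have a weak dilation, and this solves the first of the two problems singled out in the abstract of \cite{ShSk}. An estimate on coverings of graphs is deferred to the appendix.

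\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and broken cycles}

Except for a covering tree in the appendix, all graphs are finite and simple. We write $\cA$ for the vertex set of $G$, $E(G)$ for its edge set, and $uv$ for the edge $\{u,v\}$. The unital semigroup generated by $\cA$, subject to the commutation of adjacent vertices, is denoted by $\cS(G)$.

\begin{Def}
A set $F\subseteq E(G)$ \emph{breaks} a cycle $C$ if $F\cap E(C)$ is not contained in any set of three consecutive edges of $C$. A \emph{cluster} is the vertex set of a connected component of $(\cA,E(G)\setminus F)$. The \emph{boundary} $\partial\tau$ of a cluster $\tau$ consists of the vertices outside $\tau$ that are adjacent in $G$ to a vertex of $\tau$.
\end{Def}

A 3-cycle is never broken. The empty set breaks no cycle, and $E(G)$ breaks every cycle of length at least four.

\begin{Lemma}\label{lem:cluster}
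Suppose that $F$ breaks every cycle of $G$, and let $\tau$ be a cluster. Then the subgraph of $G$ induced on $\tau$ is a tree, each vertex of $\partial\tau$ has exactly one neighbour in $\tau$, and no two vertices of $\partial\tau$ are adjacent.
\end{Lemma}

\begin{proof}
Choose a spanning tree of $\tau$ with no edges in $F$. A failure of the first, second or third assertion gives a walk of one, two or three edges, respectively, which avoids the edges of this tree and has only its ends in $\tau$. Join the ends by a path in the tree; the path is trivial if they coincide, which can happen only in the third case. The result is a cycle that $F$ does not break.
\end{proof}

\subsection{$W^*$-correspondences}

Let $\cN$ be a von Neumann algebra. By a \emph{correspondence} we mean a self-dual right Hilbert $\cN$-module with a normal unital left action of $\cN$. An \emph{$\cN$-space} is a Hilbert space with a normal unital representation of $\cN$. A \emph{submodule} of it is a closed invariant subspace, and a \emph{module map} is a bounded intertwiner. Inner products are linear in the second variable.

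If $Y$ is a correspondence and $H$ is an $\cN$-space, then the interior tensor product $Y\ot H$ is again an $\cN$-space. This operation is associative and distributes over direct sums of $\cN$-spaces. A module map $A$ induces a module map $I\ot A$, and the assignment $A\mapsto I\ot A$ is linear, contractive, and compatible with products and adjoints. For a bounded bimodule map $f$ between correspondences we abbreviate $f\ot I_H$ to $f$, so that $f(I\ot A)=(I\ot A)f$. We refer to \cite{MS} for these facts.

\subsection{CP-maps and their dilations}

A tuple $\varphi=(\varphi_v)_{v\in\cA}$ of CP-maps on $\cM$ that commutes according to $G$ generates a semigroup $(\varphi_s)_{s\in\cS(G)}$.

\begin{Def}
An \emph{E-dilation} of $\varphi$ consists of a von Neumann algebra $\cR$, a projection $p\in\cR$ with $p\cR p=\cM$, and normal $*$-endomorphisms $(\theta_v)_{v\in\cA}$ of $\cR$ commuting according to $G$, such that
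\begin{equation}\label{eq:dil}
p\,\theta_s(a)\,p=\varphi_s(pap)\qquad(a\in\cR,\ s\in\cS(G)).
\end{equation}
If \eqref{eq:dil} is required only for $a\in\cM$, we speak of a \emph{weak dilation}.
\end{Def}

This is the notion of E-dilation used in \cite{Vernik}; in \cite{ShSk} it is called a strong dilation. By induction on the length of $s$, it is enough to verify \eqref{eq:dil} for $s\in\cA$ and all $a\in\cR$. An E-dilation restricts to an E-dilation over any subgraph.

\subsection{Flip systems and their representations}

It is convenient to describe product systems by their generators. As in \cite[Definition 3.1]{Vernik}, a \emph{flip system} over $G$ consists of correspondences $(Y_v)_{v\in\cA}$ and, for each edge $uv$, unitary bimodule maps $f_{u,v}\colon Y_u\ot Y_v\to Y_v\ot Y_u$ with $f_{v,u}=f_{u,v}^*$.

\begin{Def}
A \emph{representation} of a flip system on an $\cN$-space $H$ is a tuple $T$ of contractive module maps $T_v\colon Y_v\ot H\to H$ such that
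\begin{equation}\label{eq:comm}
T_u(I\ot T_v)=T_v(I\ot T_u)f_{u,v}\qquad(uv\in E(G)).
\end{equation}
It is \emph{isometric} if every $T_v$ is an isometry. If $H$ is a submodule of $K$, a map $V_v\colon Y_v\ot K\to K$ \emph{co-extends} $T_v$ if $P_HV_v=T_v(I\ot P_H)$, or equivalently $V_v^*|_H=T_v^*$. A representation $V$ on $K$ is a \emph{dilation} of $T$ if $V_v$ co-extends $T_v$ for all $v$.
\end{Def}

When $G$ has no 3-cycles, a flip system generates a product system indexed by $\cS(G)$, by \cite[Lemma 3.2]{Vernik} and the paragraph following it. Relation \eqref{eq:comm} says exactly that the maps $T_{v_1}(I\ot T_{v_2})\cdots(I\ot T_{v_k})$ define a representation of that product system. In our notation, \cite[Theorem 4.3.6]{Vernik} therefore gives the following.

\begin{Theorem}[Vernik]\label{thm:tree}
Every representation of a flip system over an acyclic graph has an isometric dilation.
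\end{Theorem}

\begin{Def}
A representation $T$ is \emph{regular} on the edge $uv$ if
\begin{equation}\label{eq:brehmer}
\norm{(I\ot T_v)\xi}^2+\norm{(I\ot T_u)f_{u,v}\xi}^2\le\norm{\xi}^2+\norm{T_u(I\ot T_v)\xi}^2
\end{equation}
for all $\xi\in Y_u\ot Y_v\ot H$.
\end{Def}

\begin{Remark}\label{rem:auto}
By \eqref{eq:comm}, this condition is symmetric in $u$ and $v$. It passes to direct sums. It holds if $T_u$ or $T_v$ is an isometry. It also holds if $\norm{T_u}^2+\norm{T_v}^2\le1$, and in particular if one of the two maps is zero.
\end{Remark}

\subsection{CP-maps and representations}

Let $\cM\subseteq\cB(H)$ and $\cN=\cM'$, so that $H$ is an $\cN$-space. We need the following part of the Arveson--Stinespring construction (\cite[Section 2]{MS}, \cite[Section 2]{ShSo}). To a CP-map $\varphi$ on $\cM$ it attaches a correspondence $X_\varphi$ and a module map $T_\varphi\colon X_\varphi\ot H\to H$ such that
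\[
\varphi(a)=T_\varphi(I\ot a)T_\varphi^*\qquad(a\in\cM)
\]
is the minimal Stinespring dilation of $\varphi$. Hence $\norm{T_\varphi}^2=\norm{\varphi}$, and $T_\varphi$ is an isometry when $\varphi$ is a $*$-endomorphism. For commuting $\varphi,\psi$ it provides co-isometric bimodule maps $U_{\varphi,\psi}\colon X_\varphi\ot X_\psi\to X_{\varphi\psi}$ and $U_{\psi,\varphi}\colon X_\psi\ot X_\varphi\to X_{\varphi\psi}$ with
\begin{equation}\label{eq:AS}
T_{\varphi\psi}U_{\varphi,\psi}=T_\varphi(I\ot T_\psi),\qquad T_{\varphi\psi}U_{\psi,\varphi}=T_\psi(I\ot T_\varphi).
\end{equation}

The way back to CP-maps is a version of \cite[Proposition 5.8]{ShSo}.

\begin{Prop}\label{prop:back}
Let $T$ be a representation of a flip system on $H$, and put $\varphi_v(a)=T_v(I\ot a)T_v^*$ for $a\in\cM$. If $T$ has an isometric dilation, then $\varphi$ has an E-dilation.
\end{Prop}

\begin{proof}
Let $V$ be an isometric dilation on $K$. Let $\cR$ be the algebra of all module maps on $K$, and let $p=P_H$. Then $p\cR p=\cN'=\cM$. The maps $\theta_v(a)=V_v(I\ot a)V_v^*$ are normal $*$-endomorphisms of $\cR$. They commute according to $G$ by \eqref{eq:comm}, since $f_{u,v}(I\ot a)f_{u,v}^*=I\ot a$. Finally, $pV_v=T_v(I\ot p)$ gives $p\theta_v(a)p=\varphi_v(pap)$.
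\end{proof}

\section{Embedding regular pairs in a flip system}\label{sec:embed}

We now define regularity for CP-maps. It asks that the defect of the product be at most the sum of the defects of the factors.

\begin{secDef}\label{def:regular}
Two commuting CP-maps $\varphi,\psi$ form a \emph{regular pair} if
\begin{equation}\label{eq:regular}
\norm{\zeta}^2-\norm{T_{\varphi\psi}\zeta}^2\le\bigl(\norm{\xi}^2-\norm{(I\ot T_\psi)\xi}^2\bigr)+\bigl(\norm{\eta}^2-\norm{(I\ot T_\varphi)\eta}^2\bigr)
\end{equation}
whenever $\xi\in X_\varphi\ot X_\psi\ot H$, $\eta\in X_\psi\ot X_\varphi\ot H$ and $\zeta=U_{\varphi,\psi}\xi=U_{\psi,\varphi}\eta$. A tuple is \emph{regular} on the edge $uv$ if $\varphi_u,\varphi_v$ form a regular pair.
\end{secDef}

For example, let $\varphi(a)=sas^*$ and $\psi(a)=tat^*$ on $\cB(H)$, where $s,t$ are commuting contractions with $st\neq0$. Then \eqref{eq:regular} is Brehmer's inequality $I-s^*s-t^*t+(st)^*st\ge0$.

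\begin{secProp}\label{prop:examples}
Commuting CP-maps $\varphi,\psi$ form a regular pair if $\norm{\varphi}+\norm{\psi}\le1$, or if one of them is a $*$-endomorphism (possibly zero).
\end{secProp}

\begin{proof}
Both $\xi$ and $\eta$ have norm at least $\norm{\zeta}$. Hence the right side of \eqref{eq:regular} is at least $(2-\norm{\varphi}-\norm{\psi})\norm{\zeta}^2$, which proves the first claim. If $\varphi$ is a $*$-endomorphism, then $T_\varphi$ is an isometry, and \eqref{eq:AS} gives $\norm{T_{\varphi\psi}\zeta}=\norm{(I\ot T_\psi)\xi}$. The left side of \eqref{eq:regular} is then bounded by the first bracket. The case of $\psi$ is symmetric.
\end{proof}

Let $\varphi$ commute according to $G$, and abbreviate $X_v=X_{\varphi_v}$ and $U_{u,v}=U_{\varphi_u,\varphi_v}$. We use the flip system of \cite[Section 3]{Vernik}, a construction inspired by \cite{Solel06}. Each $Y_v$ equals
\[
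Y=\bigoplus_{t\in\cA}X_t .
\]
For an edge $uv$, regard $w=U_{v,u}^*U_{u,v}$ as a partial isometry on $Y\ot Y$. Its initial space lies in $X_u\ot X_v$ and its final space lies in $X_v\ot X_u$, so the two are orthogonal. Therefore
\[
f_{u,v}=f_{v,u}=w+w^*+I-w^*w-ww^*
\]
is a self-adjoint unitary bimodule map. Let $T_v\colon Y\ot H\to H$ equal $T_{\varphi_v}$ on $X_v\ot H$ and zero on the other summands.

\begin{secTheorem}\label{thm:embed}
The tuple $T$ is a representation of this flip system, and $\varphi_v(a)=T_v(I\ot a)T_v^*$. It is regular on every edge on which $\varphi$ is regular.
\end{secTheorem}

\begin{proof}
The formula for $\varphi_v$ is clear. Fix an edge $uv$ and a vector $x\in Y\ot Y\ot H$, with components $x_{s,t}\in X_s\ot X_t\ot H$. Put $\xi=x_{u,v}$ and $\zeta=U_{u,v}\xi$. The flip changes only the components $(u,v)$ and $(v,u)$, and
\[
\eta:=(f_{u,v}x)_{v,u}=U_{v,u}^*\zeta+(I-U_{v,u}^*U_{v,u})x_{v,u}.
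\]
Thus $U_{v,u}\eta=\zeta$ and $\norm{\eta}^2-\norm{\zeta}^2\le\norm{x_{v,u}}^2$. By \eqref{eq:AS}, both sides of \eqref{eq:comm} send $x$ to $T_{\varphi_u\varphi_v}\zeta$, so $T$ is a representation.

Next we have
\begin{align*}
\norm{(I\ot T_v)x}^2&\le\norm{(I\ot T_{\varphi_v})\xi}^2+\sum_{s\ne u}\norm{x_{s,v}}^2,\\
\norm{(I\ot T_u)f_{u,v}x}^2&\le\norm{(I\ot T_{\varphi_u})\eta}^2+\sum_{s\ne v}\norm{x_{s,u}}^2.
\end{align*}
If $\varphi$ is regular on $uv$, then the first terms on the right add up to at most
\[
\norm{\xi}^2+\norm{\eta}^2-\norm{\zeta}^2+\norm{T_{\varphi_u\varphi_v}\zeta}^2
\le\norm{x_{u,v}}^2+\norm{x_{v,u}}^2+\norm{T_u(I\ot T_v)x}^2 .
\]
No component of $x$ has been counted twice, and \eqref{eq:brehmer} follows.
\end{proof}

\section{Isometric dilations of flip system representations}\label{sec:iso}

In this section the flip system over $G$ is arbitrary.

\subsection{A lifting lemma}

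When $T_u$ is dilated to an isometry, an operator commuting with it usually needs an off-diagonal entry in order to be lifted. On a regular edge that entry can be taken to be zero. As in the classical theory of regular dilations, the reason is that $T_v$ induces a contraction on the defect space of $T_u$.

\begin{Lemma}\label{lem:lift}
Let $T$ be a representation on $H$ that is regular on the edge $uv$. Let $K=H\oplus L$ be a direct sum of $\cN$-spaces, and let $V\colon Y_u\ot K\to K$ be an isometric module map co-extending $T_u$. Then there is a contractive module map $R\colon Y_v\ot L\to L$ such that
\[
V\bigl(I\ot(T_v\oplus R)\bigr)=(T_v\oplus R)(I\ot V)f_{u,v}.
\]
\end{Lemma}

\begin{proof}
Write $f=f_{u,v}$ and
\[
V=\begin{pmatrix}T_u&0\\ C&W\end{pmatrix}\colon(Y_u\ot H)\oplus(Y_u\ot L)\to H\oplus L.
\]
Since $V$ is an isometry, $C^*C=I-T_u^*T_u$, $W^*W=I$ and $C^*W=0$. In view of \eqref{eq:comm}, the required identity amounts to
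\begin{align}
C(I\ot T_v)&=R(I\ot C)f&&\text{on }Y_u\ot Y_v\ot H,\label{eq:a}\\
W(I\ot R)&=R(I\ot W)f&&\text{on }Y_u\ot Y_v\ot L.\label{eq:b}
\end{align}
Let $L_0$ be the closure of the range of $C$, and let $L_{n+1}=W(Y_u\ot L_n)$. These submodules of $L$ are pairwise orthogonal, because $W$ is an isometry whose range is orthogonal to $L_0$. For the same reason, $L_\infty=L\ominus\bigoplus_{n\ge0}L_n$ satisfies $W(Y_u\ot L_\infty)\subseteq L_\infty$.

We define maps $R_n\colon Y_v\ot L_n\to L_n$ by induction. For $\xi\in Y_u\ot Y_v\ot H$, inequality \eqref{eq:brehmer} gives
\begin{align*}
\norm{C(I\ot T_v)\xi}^2&=\norm{(I\ot T_v)\xi}^2-\norm{T_u(I\ot T_v)\xi}^2\\
&\le\norm{\xi}^2-\norm{(I\ot T_u)f\xi}^2=\norm{(I\ot C)f\xi}^2 .
\end{align*}
The range of $(I\ot C)f$ is dense in $Y_v\ot L_0$, so there is a unique contraction $R_0$ with $R_0(I\ot C)f=C(I\ot T_v)$. It is a module map because $(I\ot C)f$ and $C(I\ot T_v)$ are.

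Suppose that $R_n$ has been defined. The module map $(I\ot W)f$ carries $Y_u\ot Y_v\ot L_n$ unitarily onto $Y_v\ot L_{n+1}$. Hence the equation
\[
R_{n+1}(I\ot W)f=W(I\ot R_n)\qquad\text{on }Y_u\ot Y_v\ot L_n
\]
defines a contractive module map $R_{n+1}$.

Let $R$ equal $R_n$ on $Y_v\ot L_n$ and zero on $Y_v\ot L_\infty$. Then \eqref{eq:a} holds, and \eqref{eq:b} holds on each $Y_u\ot Y_v\ot L_n$. Both sides of \eqref{eq:b} vanish on $Y_u\ot Y_v\ot L_\infty$.
\end{proof}

\subsection{Isometric dilations when every cycle is broken}

We first dilate a single cluster while keeping the hypothesis intact.

\begin{Prop}\label{prop:step}
Suppose that $F$ breaks every cycle of $G$. Let $T$ be a representation on $H$ that is regular on each edge of $F$, and let $\tau$ be a cluster. Then $T$ has a dilation $S$ that is regular on each edge of $F$, with $S_u$ an isometry for every $u\in\tau$.
\end{Prop}

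\begin{proof}
By Lemma \ref{lem:cluster} and Theorem \ref{thm:tree}, the restriction of $T$ to the subgraph induced on $\tau$ has an isometric dilation $(S_u)_{u\in\tau}$ on some $K=H\oplus L$. A vertex $v\in\partial\tau$ has a unique neighbour $u\in\tau$, and $uv\in F$ because $v\notin\tau$. Let $R_v$ be given by Lemma \ref{lem:lift} with $V=S_u$. For $v\notin\tau\cup\partial\tau$ let $R_v=0$. Put $S_v=T_v\oplus R_v$ for all $v\notin\tau$.

Each $S_v$ is a contractive module map co-extending $T_v$. On an edge that meets $\tau$, relation \eqref{eq:comm} holds by construction, and $S$ is regular there because one of the two maps is an isometry.

Now let $vv'$ be an edge that does not meet $\tau$. By Lemma \ref{lem:cluster} its ends are not both in $\partial\tau$, so one of $R_v,R_{v'}$ is zero. The pair $(R_v,R_{v'})$ therefore satisfies \eqref{eq:comm} and \eqref{eq:brehmer}. Taking the direct sum with $(T_v,T_{v'})$, we see that $S$ satisfies \eqref{eq:comm} on $vv'$, and is regular there if $vv'\in F$.
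\end{proof}

This step may destroy the isometries obtained earlier for other clusters. We deal with that by returning to each cluster infinitely often, in the manner of \cite[Proposition 4.3.5]{Vernik}.

\begin{Theorem}\label{thm:iso}
If $F$ breaks every cycle of $G$, then every representation that is regular on each edge of $F$ has an isometric dilation.
\end{Theorem}

\begin{proof}
Let $T^0$ be such a representation, on $H_0$. Choose a sequence $\tau_1,\tau_2,\dots$ in which every cluster occurs infinitely often. Proposition \ref{prop:step} gives representations $T^n$ on $H_0\subseteq H_1\subseteq\cdots$, each a dilation of the one before, with $T^n_v$ isometric for $v\in\tau_n$. Let $K$ be the completion of $\bigcup_nH_n$. It is the direct sum of the $\cN$-spaces $H_0$ and $H_{n+1}\ominus H_n$, so it is an $\cN$-space. Write $P_n$ for the projection onto $H_n$.

For fixed $v$ the contractions $(T^n_v)^*$ extend one another. They define a contractive module map $K\to Y_v\ot K$, whose adjoint $V_v$ satisfies $P_nV_v=T^n_v(I\ot P_n)$ for all $n$. For an edge $uv$ it follows that
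\[
P_n\bigl(V_u(I\ot V_v)-V_v(I\ot V_u)f_{u,v}\bigr)
=\bigl(T^n_u(I\ot T^n_v)-T^n_v(I\ot T^n_u)f_{u,v}\bigr)(I\ot P_n)=0 .
\]
Thus $V$ is a representation, and it dilates $T^0$. For $\xi\in Y_v\ot K$ we have $\norm{P_nV_v\xi}=\norm{(I\ot P_n)\xi}$ whenever $v\in\tau_n$. Letting $n\to\infty$ through these values gives $\norm{V_v\xi}=\norm{\xi}$.
\end{proof}

\begin{Remark}
Take $\cN=Y_v=\bC$ and let $G$ have no 3-cycles. The theorem shows that contractions $t_v$ commuting according to $G$, with $\norm{t_u}^2+\norm{t_v}^2\le1$ on every edge, have isometric co-extensions commuting according to $G$.
\end{Remark}

\subsection{Geometric means of weights}

For $r\in(0,1]^{\cA}$ we write $rT$ for the representation $(r_vT_v)_{v\in\cA}$. The next lemma will be used only for the estimate on long cycles.

\begin{Lemma}\label{lem:mean}
If $r^{(1)}T,\dots,r^{(n)}T$ have isometric dilations, then so does $rT$, where $r_v=(r^{(1)}_v\cdots r^{(n)}_v)^{1/n}$.
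\end{Lemma}

\begin{proof}
By induction it is enough to treat a weighted mean of two weights. Let $aT$ and $bT$ have isometric dilations $V^0$ on $K_0$ and $V^1$ on $K_1$. Put $g_v(z)=a_v^{1-z}b_v^z$, fix $0<t<1$, and let $S_v=g_v(t)T_v$. We must dilate $S$.

Let $\mu$ be the harmonic measure of the strip $0<\operatorname{Re}z<1$ at $t$, and let $\mu_j$ be its restriction to the line $\operatorname{Re}z=j$. On $K=L^2(\mu_0;K_0)\oplus L^2(\mu_1;K_1)$, let $V_v$ act pointwise as $(g_v/|g_v|)V^j_v$. This is an isometric representation. Let $J\colon H\to K$ be the isometric module map sending a vector to the corresponding constant function.

For a string $s=(v_1,\dots,v_k)$, possibly empty, write $V_s=V_{v_1}(I\ot V_{v_2})\cdots(I\ot V_{v_k})$, and define $T_s$ and $S_s$ in the same way. Since $|g_v|$ equals $a_v$ on the first line and $b_v$ on the second,
\[
J^*V_s(I\ot J)=\Bigl(\int g_{v_1}\cdots g_{v_k}\,d\mu\Bigr)T_s=S_s .
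\]
The closed span $K'$ of the ranges of all the maps $V_s(I\ot J)$ is a submodule containing $JH$, and $V_v(Y_v\ot K')\subseteq K'$. Composing either $J^*V_v$ or $S_v(I\ot J^*)$ with $I\ot(V_s(I\ot J))$ gives $S_{(v,s)}$. These two maps therefore agree on $Y_v\ot K'$. After identifying $H$ with $JH$, the restriction of $V$ to $K'$ is an isometric dilation of $S$.
\end{proof}

\section{Dilations of CP-maps commuting according to a graph}\label{sec:cp}

\subsection{The main theorem}

We can now put Sections \ref{sec:embed} and \ref{sec:iso} together.

\begin{Theorem}\label{thm:main}
For a finite graph $G$ and a set $F\subseteq E(G)$, the following are equivalent:
\begin{enumerate}
\item $F$ breaks every cycle of $G$.
\item Every tuple of CP-maps on a von Neumann algebra that commutes according to $G$, and is regular on each edge of $F$, has an E-dilation.
\end{enumerate}
If (1) fails, then (2) already fails on a matrix algebra.
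\end{Theorem}

\begin{proof}[Proof that (1) implies (2)]
The representation attached to the tuple in Theorem \ref{thm:embed} is regular on each edge of $F$. It has an isometric dilation by Theorem \ref{thm:iso}, and Proposition \ref{prop:back} turns this into an E-dilation.
\end{proof}

The converse is proved in the next subsection. Taking for $F$ the edges that lie on cycles, and using Proposition \ref{prop:examples}, we obtain a criterion that is easy to check.

\begin{Cor}\label{cor:half}
Let $G$ have no 3-cycles, and let $\varphi$ commute according to $G$. Suppose that for every edge $uv$ lying on a cycle, either $\norm{\varphi_u}+\norm{\varphi_v}\le1$ or one of $\varphi_u,\varphi_v$ is a $*$-endomorphism. Then $\varphi$ has an E-dilation. In particular, $(\frac12\psi_v)_{v\in\cA}$ has an E-dilation for every tuple $\psi$ of CP-maps commuting according to $G$.
\end{Cor}

The theorem also applies to unital maps. For instance, a tuple on a cycle of length at least four has an E-dilation if two non-adjacent vertices carry $*$-endomorphisms. We shall see that two adjacent ones are not enough.

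\subsection{Counterexamples}

To rule out E-dilations we extract isometries from them. The following lemma is a concrete form of an argument of Shalit and Skeide \cite{ShSk} with superproduct systems. It makes no minimality assumption, and its proof works equally well if $\cR$ is only a unital $C^*$-algebra.

\begin{Lemma}\label{lem:kraus}
Let $\dim H<\infty$, and let $\varphi_v(a)=\sum_it_{v,i}\,a\,t_{v,i}^*$ be CP-maps on $\cB(H)$ commuting according to $G$, where for each $v$ the operators $t_{v,i}$ are linearly independent. If $\varphi$ has an E-dilation, then there are isometries $V_{v,i}$ on a Hilbert space $K\supseteq H$ with the following properties.
\begin{enumerate}
\item $P_HV_{v,i}=t_{v,i}P_H$.
\item Let $uv$ be an edge for which the products $t_{u,i}t_{v,j}$ are linearly independent. Suppose that $t_{v,j'}t_{u,i'}=\varepsilon_{ij}t_{u,i}t_{v,j}$ for some bijection $(i,j)\mapsto(i',j')$ and signs $\varepsilon_{ij}$. Then $V_{v,j'}V_{u,i'}=\varepsilon_{ij}V_{u,i}V_{v,j}$.
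\end{enumerate}
\end{Lemma}

\begin{proof}
Let $(p,\cR,\theta)$ be an E-dilation. Fix a unit vector $h_0\in H$, and let $\pi\colon\cR\to\cB(K)$ be the GNS representation of the state $a\mapsto\ip{h_0,pap\,h_0}$. Its cyclic vector is fixed by $\pi(p)$. We may therefore identify $\pi(p)K$ with $H$ so that the cyclic vector is $h_0$ and $P_H\pi(a)|_H=pap$.

We claim that if $c_1,\dots,c_m\in\cB(H)$ are linearly independent, then the vectors $(\pi(a)c_i^*h)_{i=1}^m$, for $a\in\cR$ and $h\in H$, span a dense subspace of $K^m$. Take $a=bq$, where $b\in\cR$ and $q\in\cB(H)$ is the operator $x\mapsto\ip{g,x}h_0$. This gives the vector $(\ip{g,c_i^*h}\pi(b)h_0)_i$. The scalar vectors $(\ip{g,c_i^*h})_i$ span $\bC^m$ by linear independence, and $h_0$ is cyclic, so the claim follows.

By \eqref{eq:dil},
\[
\sum_i\ip{\pi(a)t_{v,i}^*h,\pi(b)t_{v,i}^*g}=\ip{h,\varphi_v(pa^*bp)g}=\ip{\pi(\theta_v(a))h,\pi(\theta_v(b))g}.
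\]
By the claim, there is an isometry $K^m\to K$ whose entries $V_{v,i}$ satisfy
\begin{equation}\label{eq:V}
\sum_iV_{v,i}\,\pi(a)\,t_{v,i}^*h=\pi(\theta_v(a))h .
\end{equation}
Applying $P_H$ to the right side gives $\varphi_v(pap)h=\sum_it_{v,i}P_H\pi(a)t_{v,i}^*h$, and (1) follows by density. Using \eqref{eq:V} twice gives
\[
\pi(\theta_u\theta_v(a))h=\sum_{i,j}V_{u,i}V_{v,j}\,\pi(a)\,(t_{u,i}t_{v,j})^*h .
\]
In the situation of (2), the equality $\theta_u\theta_v=\theta_v\theta_u$ therefore reads
\[
\sum_{i,j}\bigl(V_{u,i}V_{v,j}-\varepsilon_{ij}V_{v,j'}V_{u,i'}\bigr)\pi(a)(t_{u,i}t_{v,j})^*h=0 .
\]
The claim, applied to the products $t_{u,i}t_{v,j}$, shows that every bracket vanishes.
\end{proof}

In particular, suppose that $\varphi_v(a)=t_vat_v^*$ with $t_v\ne0$, and that $t_ut_v=t_vt_u\neq0$ on every edge. Then an E-dilation of $\varphi$ yields isometric co-extensions of the $t_v$ that commute according to $G$.

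We begin with the 3-cycle. Examples that resist all rescaling are known in this case \cite{ShSo,ShSk}. We give a small variant, based on the same failure of associativity, because we shall need it again in Subsection \ref{sec:weak}. Let $H=\bC^{10}$ have the orthonormal basis $\Omega,a_1,a_2,b,c,x_1,x_2,y_1,y_2,z$. Define partial isometries, vanishing on the basis vectors not listed, by
\begin{align*}
A_i&\colon\ \Omega\mapsto a_i,\quad b\mapsto x_i,\quad c\mapsto y_i\qquad(i=1,2),\\
B&\colon\ \Omega\mapsto b,\quad a_1\mapsto x_1,\quad a_2\mapsto-x_2,\quad c\mapsto z,\\
C&\colon\ \Omega\mapsto c,\quad a_1\mapsto y_2,\quad a_2\mapsto y_1,\quad b\mapsto z .
\end{align*}
A product of two of them vanishes on $\Omega^\perp$, and a product of three is zero. Evaluating at $\Omega$ gives
\begin{equation}\label{eq:tri}
\begin{gathered}
BA_1=A_1B,\qquad BA_2=-A_2B,\\
CA_1=A_2C,\qquad CA_2=A_1C,\qquad BC=CB.
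\end{gathered}
\end{equation}
The ranges of $A_1$ and $A_2$ are orthogonal. Hence
\[
\chi_1(a)=A_1aA_1^*+A_2aA_2^*,\qquad\chi_2(a)=BaB^*,\qquad\chi_3(a)=CaC^*
\]
are CP-maps, and they commute by \eqref{eq:tri}.

\begin{Prop}\label{prop:triangle}
For $0<\lambda\le1$, the commuting triple $(\lambda\chi_1,\lambda\chi_2,\lambda\chi_3)$ has no E-dilation.
\end{Prop}

\begin{proof}
Each of the sets $\{A_1B,A_2B\}$, $\{A_1C,A_2C\}$ and $\{BC\}$ is linearly independent. If there were an E-dilation, Lemma \ref{lem:kraus} would give isometries $\hat A_1,\hat A_2,\hat B,\hat C$ satisfying \eqref{eq:tri}. Then
\[
-\hat A_2\hat B\hat C=\hat B\hat C\hat A_1=\hat C\hat B\hat A_1=\hat A_2\hat B\hat C,
\]
which is impossible, since a product of isometries is not zero.
\end{proof}

\begin{proof}[Proof that (2) implies (1) in Theorem \ref{thm:main}]
Suppose that some cycle is not broken, and take a shortest one. We put the zero map on every vertex outside it. By Proposition \ref{prop:examples}, edges meeting such a vertex are then regular. If the cycle has length three, Proposition \ref{prop:triangle} with $\lambda=1/2$ gives a tuple that is regular on all edges and has no E-dilation.

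Otherwise, label the cycle $0,1,\dots,m+1$, with $m\ge2$, so that the path $1,\dots,m$ has no edge in $F$. The cycle has no chord. Indeed, a chord $ij$ with $i<j$ would close a shorter cycle $i,\dots,j$. Its $F$-edges would lie among the chord and one edge next to it, so it would not be broken.

Let $k_1,\dots,k_m,h_1,\dots,h_{m-1}$ be an orthonormal basis of $\bC^{2m-1}$. Define partial isometries $s_1,\dots,s_m$ by
\[
s_ih_i=k_{i+1},\qquad s_{i+1}h_i=k_i\qquad(1\le i<m),
\]
with all other values on the basis equal to zero. On $H=\bC\oplus(\bC^2\ot\bC^{2m-1})$ put $t_i=1\oplus(I\ot s_i)$ for $1\le i\le m$. Choose non-commuting unitaries $\alpha,\beta$ on $\bC^2$. Let $t_0$ act as $\alpha$ on $\bC^2\ot k_1$ and as the identity on its complement. Let $t_{m+1}$ act as $\beta$ on $\bC^2\ot k_m$ and as the identity on its complement.

Neighbouring operators on the cycle commute. This follows from $s_is_j=0$, from $s_ik_i=s_i^*k_i=0$, and from $k_1\perp k_m$. All products are non-zero because of the summand $\bC$. Put $\varphi_i(a)=t_iat_i^*$. Every edge of $F$ on the cycle has $0$ or $m+1$ as an end, and $\varphi_0,\varphi_{m+1}$ are automorphisms. Thus $\varphi$ commutes according to $G$ and is regular on each edge of $F$.

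Suppose that $\varphi$ has an E-dilation. Lemma \ref{lem:kraus}, applied to the cycle, gives isometric co-extensions $V_i$ of the $t_i$ that commute along it. Note that $V_ix=t_ix$ whenever $x\in H$ and $\norm{t_ix}=\norm{x}$. For $\xi\in\bC^2$ and $1\le i<m$ we obtain
\[
V_i(\xi\ot k_i)=V_iV_{i+1}(\xi\ot h_i)=V_{i+1}V_i(\xi\ot h_i)=V_{i+1}(\xi\ot k_{i+1}).
\]
Hence the isometry $Z\xi=V_i(\xi\ot k_i)$ does not depend on $i\in\{1,\dots,m\}$. Taking $i=1$ and then $i=m$ gives
\[
V_0Z\xi=V_1V_0(\xi\ot k_1)=Z\alpha\xi,\qquad V_{m+1}Z\xi=V_mV_{m+1}(\xi\ot k_m)=Z\beta\xi .
\]
Since $V_0$ and $V_{m+1}$ commute, so do $\alpha$ and $\beta$. This is a contradiction.
\end{proof}

\subsection{Rescaling}

Let $\lambda(G)$ be the supremum of those $\lambda\in[0,1]$ for which every tuple commuting according to $G$, with all $\norm{\varphi_v}\le\lambda$, has an E-dilation. We shall bound $\lambda(G)$ from above by turning dilations into configurations of unit vectors. For unit vectors we write $\angle(z,z')=\arccos\operatorname{Re}\ip{z,z'}$; this is the geodesic distance on the unit sphere. A \emph{covering} $\Gamma\to G_0$, written $x\mapsto\bar x$, is a map on vertices that sends the neighbours of each $x$ bijectively onto the neighbours of $\bar x$.

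\begin{Lemma}\label{lem:vectors}
Let $\alpha_v\in[0,\pi/2)$, and suppose that every tuple commuting according to $G$ with $\norm{\varphi_v}\le\cos^2\alpha_v$ has an E-dilation. Let $\Gamma$ be a finite covering of a subgraph of $G$, with a sign $\sigma_{xy}$ on each edge. Then there are unit vectors $z_x$ in a Hilbert space, indexed by the vertices of $\Gamma$, such that
\begin{enumerate}
\item $z_x\perp z_y$ if $x\ne y$ and $\bar x=\bar y$;
\item $\angle(z_x,\sigma_{xy}z_y)\le\alpha_{\bar x}+\alpha_{\bar y}$ for every edge $xy$ of $\Gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose signs with $\varepsilon(x,y)\varepsilon(y,x)=\sigma_{xy}$. Let $H$ have an orthonormal basis consisting of a vector $\Omega$, a vector $\delta_x$ for each vertex of $\Gamma$, and a vector $\delta_e$ for each edge of $\Gamma$. For $v\in\cA$ define $s_v\Omega=\Omega$ and
\[
s_v\delta_e=\varepsilon(x,y)\delta_x\qquad\text{if }e=xy\text{ and }\bar y=v,
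\]
and let $s_v$ vanish on the other basis vectors. Each $x$ has at most one neighbour over $v$, so $s_v$ is a partial isometry. Every product $s_us_v$ is the projection onto $\bC\Omega$.

Put $t_v=(\cos\alpha_v)s_v$. By hypothesis the maps $a\mapsto t_vat_v^*$ have an E-dilation. By Lemma \ref{lem:kraus}, the $t_v$ have isometric co-extensions $V_v$ commuting according to $G$. The vectors $z_x=V_{\bar x}\delta_x$ satisfy (1). For an edge $e=xy$, consider the unit vector $\omega=V_{\bar x}V_{\bar y}\delta_e=V_{\bar y}V_{\bar x}\delta_e$. We have
\[
\ip{z_x,\omega}=\ip{\delta_x,V_{\bar y}\delta_e}=\ip{\delta_x,t_{\bar y}\delta_e}=\varepsilon(x,y)\cos\alpha_{\bar y}.
\]
Thus $\angle(\varepsilon(x,y)z_x,\omega)=\alpha_{\bar y}$, and likewise $\angle(\varepsilon(y,x)z_y,\omega)=\alpha_{\bar x}$. The triangle inequality gives (2).
\end{proof}

Such configurations are limited by the next lemma, which we prove in the appendix.

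\begin{Lemma}\label{lem:cover}
Let $G_0$ be a connected graph in which every degree is at least $d\ge2$, and let $c>2\sqrt{d-1}/d$. Then $G_0$ has a finite covering $\Gamma$ that admits no family of unit vectors $z_x$, orthonormal on each fibre, with $\operatorname{Re}\ip{z_x,z_y}\ge c$ on every edge.
\end{Lemma}

We write $C_n$ for the cycle of length $n$, and $K_{d,d}$ for the complete bipartite graph with $d$ vertices on each side.

\begin{Theorem}\label{thm:scale}
Let $G$ be a finite graph.
\begin{enumerate}
\item If $G$ has a 3-cycle, then $\lambda(G)=0$. Otherwise $\lambda(G)\ge\frac12$.
\item If $G$ has a subgraph in which every degree is at least $d\ge2$, then
\[
\lambda(G)\le\frac12+\frac{\sqrt{d-1}}{d}.
\]
In particular $\lambda(K_{d,d})\to\frac12$, so the constant in (1) is optimal.
\item If $G$ has a cycle of length $n$, then $\lambda(G)\le\cos^2\frac{\pi}{2n}$. On the other hand, $\lambda(C_n)\ge2^{-4/n}$ for $n\ge6$.
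\end{enumerate}
\end{Theorem}

\begin{proof}
Part (1) follows from Proposition \ref{prop:triangle} and Corollary \ref{cor:half}. For the upper bounds, let $\lambda=\cos^2\alpha$ with $0\le\alpha<\pi/2$, and suppose that all tuples with norms at most $\lambda$ have E-dilations.

For (2), we may take the subgraph to be connected. Apply Lemma \ref{lem:vectors} with $\alpha_v=\alpha$ and all signs positive. On every finite covering of the subgraph it gives unit vectors, orthonormal on fibres, with $\operatorname{Re}\ip{z_x,z_y}\ge\cos2\alpha=2\lambda-1$ on edges. Lemma \ref{lem:cover} now forces $2\lambda-1\le2\sqrt{d-1}/d$.

For (3), let $\Gamma$ be the cycle itself, with exactly one negative sign. Going around it, we pass from a unit vector to its negative in $n$ steps of angle at most $2\alpha$. Hence $\alpha\ge\pi/(2n)$.

It remains to prove the lower bound for $C_n$, whose vertices we identify with $\mathbb{Z}/n\mathbb{Z}$. Let $\psi$ be any tuple of CP-maps commuting according to $C_n$, and let $T$ be its representation from Theorem \ref{thm:embed}. Let $r^{(j)}$ equal $2^{-1/2}$ at $j,j+1,j+3,j+4$, and $1$ elsewhere. By Remark \ref{rem:auto}, $r^{(j)}T$ is regular on the edges $\{j,j+1\}$ and $\{j+3,j+4\}$. These two edges break the cycle when $n\ge6$, so $r^{(j)}T$ has an isometric dilation by Theorem \ref{thm:iso}. By Lemma \ref{lem:mean}, so does $2^{-2/n}T$. Proposition \ref{prop:back} then gives an E-dilation of $(2^{-4/n}\psi_v)_v$.
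\end{proof}

The norm condition of Corollary \ref{cor:half} is also sharp when the two norms differ.

\begin{Cor}
Let $a,b\in(0,1]$. The following are equivalent:
\begin{enumerate}
\item $a+b\le1$.
\item For every $d$, every tuple commuting according to $K_{d,d}$, with norms at most $a$ on one side and at most $b$ on the other, has an E-dilation.
\end{enumerate}
\end{Cor}

\begin{proof}
Corollary \ref{cor:half} shows that (1) implies (2). Write $a=\cos^2\alpha$ and $b=\cos^2\beta$ with $\alpha,\beta\in[0,\pi/2)$. If (2) holds, then Lemmas \ref{lem:vectors} and \ref{lem:cover} give $\cos(\alpha+\beta)\le2\sqrt{d-1}/d$ for all $d\ge2$. Hence $\alpha+\beta\ge\pi/2$, which is (1).
\end{proof}

\subsection{Weak dilations}\label{sec:weak}

Shalit and Skeide \cite{ShSk} ask whether a CP-semigroup can have a weak dilation without having a strong one. Proposition \ref{prop:triangle} excludes strong dilations at every scale, so it is enough to find a weak dilation at one small scale.

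\begin{Theorem}
For $0<\lambda\le1/30$, the semigroup indexed by $\bN^3$ and generated by $\lambda\chi_1,\lambda\chi_2,\lambda\chi_3$ on $M_{10}(\bC)$ has a weak dilation, but no E-dilation.
\end{Theorem}

\begin{proof}
Let $\Sigma=\mathbb{F}_2^+\times\bN\times\bN$, where $\mathbb{F}_2^+$ is the free unital semigroup on two letters, and let $e$ be its unit. For $\sigma=(i_1\cdots i_l,j,k)$ put
\[
\deg\sigma=(l,j,k),\qquad|\sigma|=l+j+k,\qquad t_\sigma=A_{i_1}\cdots A_{i_l}B^jC^k .
\]
Then $\chi_s(a)=\sum_{\deg\sigma=s}t_\sigma at_\sigma^*$ for $s\in\bN^3$, and $t_\sigma=0$ if $|\sigma|\ge3$.

Let $K$ be the direct sum of three copies of $\ell^2(\Sigma)\ot H$, and let $\Lambda_\sigma$ be left translation by $\sigma$ on each copy. The isometries $\Lambda_\sigma$ of a fixed degree have orthogonal ranges. Moreover, an element of degree $s+s'$ factors uniquely into elements of degrees $s$ and $s'$. Hence
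\[
\theta_s(a)=\sum_{\deg\sigma=s}\Lambda_\sigma a\Lambda_\sigma^*\qquad(s\in\bN^3)
\]
is a semigroup of normal $*$-endomorphisms of $\cB(K)$.

For $n=1,2$ define $J_n\colon H\to\ell^2(\Sigma)\ot H$ by
\[
J_nh=\tfrac12\,\delta_e\ot h+2\lambda^{n/2}\sum_{|\sigma|=n}\delta_\sigma\ot t_\sigma^*h .
\]
There are three degrees of length one and six of length two, and $\chi_s(I)\le I$. Therefore
\[
J_1^*J_1+J_2^*J_2\le\bigl(\tfrac12+12\lambda+24\lambda^2\bigr)I\le I .
\]
Put $J_0h=\delta_e\ot(I-J_1^*J_1-J_2^*J_2)^{1/2}h$. Then $J=(J_0,J_1,J_2)\colon H\to K$ is an isometry.

Let $\sigma\ne e$. Clearly $J_0^*\Lambda_\sigma J_0=0$. For $n=1,2$, the vector $\Lambda_\sigma J_nh$ is $\frac12\delta_\sigma\ot h$ plus terms of length greater than $n$. So $J_n^*\Lambda_\sigma J_n$ equals $\lambda^{n/2}t_\sigma$ if $|\sigma|=n$, and is zero otherwise. Consequently $J^*\Lambda_\sigma J=\lambda^{|\sigma|/2}t_\sigma$ for every $\sigma\in\Sigma$, and
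\[
J^*\theta_s(JaJ^*)J=\lambda^{s_1+s_2+s_3}\chi_s(a)\qquad(a\in\cB(H)).
\]
Identifying $H$ with $JH$, we see that $(JJ^*,\cB(K),\theta)$ is a weak dilation. There is no E-dilation by Proposition \ref{prop:triangle}.
\end{proof}

We end with a problem that remains. By Theorems \ref{thm:vernik} and \ref{thm:scale}, $\lambda(G)$ equals $1$ for acyclic graphs, equals $0$ for graphs with a 3-cycle, and lies in $[\frac12,1)$ for all others. We have not determined its exact value for any graph of the last kind. For cycles, our bounds place $1-\lambda(C_n)$ between constant multiples of $n^{-2}$ and $n^{-1}$.

\section*{Appendix}

Here we prove Lemma \ref{lem:cover}. The proof compares the random walk on a covering without short cycles with the random walk on a tree, for which we use the standard bound on the spectral radius.

\begin{proof}[Proof of Lemma \ref{lem:cover}]
Let $N$ be the number of vertices of $G_0$, and put $q=\sqrt{d-1}$ and $\rho=2q/d$. Choose $k\ge1$ so large that $c^{2k}>N^2\rho^{2k}$. On any covering of $G_0$, let $P$ be the operator that averages a function over neighbours, and let $p_k(x,y)$ be the $k$-step transition probabilities of the simple random walk. The operator $P$ is self-adjoint when the vertices are weighted by their degrees.

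Consider first the universal covering tree of $G_0$, and choose a root. If $y$ is a child of $x$, we use the inequality $2|f(x)f(y)|\le q^{-1}|f(x)|^2+q|f(y)|^2$. Summing over the edges gives
\[
|\ip{f,Pf}|\le\sum_x\Bigl(q+\frac{\deg x-1}{q}\Bigr)|f(x)|^2\le\rho\sum_x(\deg x)|f(x)|^2 .
\]
The last step amounts to $(d-2)(\deg x-d)\ge0$. Thus $\norm{P}\le\rho$, and so $p_{2k}(x,x)\le\rho^{2k}$. By reversibility, $p_{2k}(x,x)=\sum_yp_k(x,y)^2\deg x/\deg y$. Since all degrees are at most $N$,
\begin{equation}\tag{A.1}\label{eq:walk}
\sum_yp_k(x,y)^2\le N\rho^{2k}\qquad\text{for every }x .
\end{equation}

The fundamental group of $G_0$ is free, hence residually finite. It therefore has a normal subgroup of finite index that avoids the finitely many non-trivial conjugacy classes represented by closed walks of length at most $2k$. The corresponding finite covering $\Gamma$ has no cycles of length at most $2k$. The vertices of any ball of radius $k$ in the tree map injectively into $\Gamma$, so \eqref{eq:walk} holds in $\Gamma$ as well.

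Suppose that $\Gamma$ carries unit vectors $z_x$ as in the lemma. There are $N$ fibres, each of them orthonormal, so $\norm{\sum_ya_yz_y}^2\le N\sum_y|a_y|^2$ for all scalars $a_y$. Together with \eqref{eq:walk}, this gives
\[
\norm{(P^kz)_x}^2=\Bigl\lVert\sum_yp_k(x,y)z_y\Bigr\rVert^2\le N^2\rho^{2k}.
\]
Give the vertices of $\Gamma$ the probability measure proportional to the degree, and regard $z$ as a unit vector in the resulting vector-valued $L^2$ space. Then $\ip{z,Pz}$ is the average of $\operatorname{Re}\ip{z_x,z_y}$ over the edges, so it is at least $c$. Jensen's inequality for the spectral measure of $P$ now yields
\[
c^{2k}\le\ip{z,Pz}^{2k}\le\ip{z,P^{2k}z}=\norm{P^kz}^2\le N^2\rho^{2k}.
\]
This contradicts the choice of $k$.
\end{proof}

\end{document}
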